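\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exm}{Example}
\newtheorem*{exmcont}{Example 1 (continued)}
\newtheorem{assmp}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\rN}{\mathcal{N}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
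\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Exact and Efficient Confidence Regions in Linear Mixed Models of
Arbitrary Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct confidence regions for a variance, a covariance, a ratio
of such parameters, or a fixed effect in a Gaussian linear mixed model, all
other parameters being unknown. Their coverage probability equals the nominal
level for every design, every sample size and every parameter value, boundary
points included. Exactness has no first-order cost. For variances and
covariances the regions are asymptotically equivalent to the efficient score
intervals, provided the information about the parameter of interest survives
the deletion of a slowly growing number of linear combinations of the data.
Under a related condition, the regions for a fixed effect are asymptotically
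equivalent to the interval one would use if the covariance matrix were known.
No balance, replication or independent clusters are required, and random
effects may be crossed. In these settings, efficient intervals were known only
with asymptotic coverage. We also show that exactness does not extend to the
logistic mixed model: with an unknown intercept, every exact test of a positive
value of the scale parameter has power equal to its size.
\end{abstract}

\section{Introduction}

A confidence region for one parameter of a mixed model has to work at all
values of the others. This is hard to arrange, because variances near zero and
correlations near $\pm1$ change the distributions of the usual statistics.
\citet{EB22} showed that inverting the score, standardized by expected
information, gives asymptotically correct coverage uniformly on compact sets
containing such points. They left open the treatment of non-orthogonal nuisance
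parameters and of crossed random effects. For linear mixed models both questions
now have asymptotic answers. \citet{EB26} allow crossed effects, and
\citet{SEa,SEb} obtain uniform asymptotic coverage for one variance or
covariance when the others are profiled over an extended parameter set. For
fixed effects, practice relies on the approximations of \citet{Sat46} and
\citet{KR97}.

The property these methods approximate is
\begin{equation}\label{eq:exact}
  \pr_{\beta,\theta}\{\tau(\beta,\theta)\in\mathcal{R}(\alpha)\}=1-\alpha
  \quad\text{for all }\beta\text{ and }\theta,
\end{equation}
at the sample size in hand. Here $\beta$ holds the fixed effects, $\theta$ the
variances and covariances, and $\tau$ is the parameter of interest. The
Behrens--Fisher problem is a special case of finding an informative region with
this property. Solutions are known for special designs and hypotheses, mainly
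variance ratios and variances equal to zero
\citep{Wald47,Healy61,SE83,Ofv93,SW01,CR04}. General finite-sample methods, such
as maximizing a $p$-value over nuisance parameters \citep{BB94} or universal
inference \citep{ZEM26}, give only an inequality in \eqref{eq:exact}. Universal
inference intervals are also considerably wider than score intervals
\citep{SEb}.

We show that \eqref{eq:exact} and efficiency can be had together in general
designs. Our regions (i) satisfy \eqref{eq:exact} in every Gaussian linear mixed
model, and (ii) agree to first order with the efficient intervals, under
conditions on the design that hold uniformly up to the boundary. For variances
and covariances, it suffices for (ii) that the condition of \citet{SEb} holds
with a logarithmic factor to spare. Our condition also admits nuisance factors
with a bounded number of levels, which theirs excludes. The regions use an
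auxiliary uniform variable. Its influence is asymptotically negligible, and it
can be computed from the data. The results establish what is attainable; the
constants are far too large for the construction to be recommended in small
samples.

Exact tests correspond to bounded statistics with mean zero under the null
hypothesis. \citet{Wij58} and \citet{Lin68} generate such statistics by applying
differential operators in exponential families of fixed dimension, and
\citet{McC25} studies their algebraic counterpart for multinomial data. We apply
an operator of this kind to the solution of the equation of \citet{Stein72}. The
main obstacle is that the operator involves the unknown covariance matrix, while
the data are a single Gaussian vector that need not split into independent
pieces. We overcome it by showing that every design contains a few contrasts
which, for all $\theta$, are independent of each other and of nearly all the
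remaining data, and whose variances determine the covariance matrix of that
remainder in a stable way. Independent contrasts go back to \citet{Sch43}. Our
way of choosing them combines the successive orthogonalization of \citet{KLV00}
with the pivoting of \citet{BG65}, and our preliminary estimator uses recursive
preconditioning as in \citet{KLSU19}. For the mean of bounded independent
variables, intervals that are efficient and have at least nominal coverage are
given by \citet{RW00} and \citet{MR26}.

Section \ref{sec:general} contains the construction and the two main theorems.
Section \ref{sec:mixed} verifies their conditions, proves optimality, and shows
that exactness fails in a logistic model. Section \ref{sec:final} lists open
problems. The following example shows the mechanism.

\begin{exm}
Suppose observation $e\in\{1,\dots,n\}$ has level $i(e)$ of one factor and level
$j(e)$ of another, and
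\[
  Y_e=x_e^\tsp\beta+W_{1,i(e)}+W_{2,j(e)}+E_e,
\]
where the three random terms are independent and centered normal with variances
$\theta_1$, $\theta_2$ and $\theta_3$. Any pattern of empty or repeated cells is
allowed. Let $w^\tsp Y$ be unbiased for $c^\tsp\beta$. If $c^\tsp\beta=\tau$,
then $T=w^\tsp Y-\tau\sim\rN(0,\rho)$, where $\rho$ is an unknown linear
function of $\theta$.

Suppose we guess that $\rho$ is near one. Let $h$ be a continuous test function
that has size $\alpha$ when $\rho=1$, and let $G$ be the bounded solution of
$xG(x)-G'(x)=h(x)-\alpha$. Integration by parts gives
$\E\{TG(T)-\rho G'(T)\}=0$. Hence, if $(\Omega,\Delta)$ is independent of $T$
and $\E\Delta=(\rho-1)\E\Omega$, then
\[
  \Psi=\Omega\{h(T)-\alpha\}-\Delta G'(T)
\]
has mean zero whether or not the guess is right. If $\Delta$ is always small and
$\Omega$ is never far outside $[0,1]$, then $\alpha+(1-\delta)\Psi$ lies in
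$[0,1]$ for a small $\delta$, and so is an exact test. If, moreover, $\Omega$ is
usually near one when the guess is good, this test is close to $h(T)$. Most of
our work goes into extracting the guess and the pair $(\Omega,\Delta)$ from the
same vector $Y$.
\end{exm}

\section{Exact inference with nuisance parameters}\label{sec:general}

\subsection{Definitions and assumptions}

Suppose
\begin{equation}\label{eq:model}
  Y\sim\rN\{X\beta,\Sigma(\theta)\},\qquad
  \Sigma(\theta)=\sum_{j=1}^r\theta_jK_j,
\end{equation}
where $X\in\R{n\times p}$ has full column rank, the $K_j$ are known symmetric
matrices, and $\theta$ is in $\Theta_+=\{\theta\in\R{r}:\Sigma(\theta)\succ0\}$.
This covers every linear mixed model with positive error variance in which the
covariance matrix of the random effects is linear in the parameters, including
the points where that matrix is singular. Regions for the scale parameters of
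\citet{EB22} follow by taking square roots. Let $V$ be uniform on $(0,1)$ and
independent of $Y$.

\begin{defn}
A pivot for a hypothesis is a statistic $U=U(Y,V)$ that is uniform on $(0,1)$
under every distribution in the hypothesis.
\end{defn}

If $U(\tau)$ is a pivot for the hypothesis that the parameter of interest equals
$\tau$, for each $\tau$, then
\begin{equation}\label{eq:region}
  \mathcal{R}(\alpha)=\{\tau:\alpha/2\leq U(\tau)\leq1-\alpha/2\}
\end{equation}
satisfies \eqref{eq:exact} for all $\alpha$. The variable $V$ is itself a pivot,
so the problem is to find an informative one.

\begin{defn}
Vectors $u,v\in\R{n}$ are $K$-orthogonal if $u^\tsp K_jv=0$ for $j=1,\dots,r$.
\end{defn}

In that case $u^\tsp Y$ and $v^\tsp Y$ are independent for every $\theta$.
Requiring $K$-orthogonality to one vector imposes at most $r$ linear
constraints.

Let $\cC=\{u:X^\tsp u=0\}$ be the space of error contrasts. Relations between
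matrices ``on $H$'' refer to their quadratic forms on a subspace $H$. If
$\Sigma(\theta)\succ0$ on $H$, let the columns of $Q$ be a basis of $H$ with
$Q^\tsp\Sigma(\theta)Q=I$. For $t,b\in\R{r}$ define
$\Gamma_{H,\theta}(t)=Q^\tsp\Sigma(t)Q$ and
\[
  \|t\|_{H,\theta}=\|\Gamma_{H,\theta}(t)\|,\quad
  t^\tsp\cI_H(\theta)t=\tfrac12\|\Gamma_{H,\theta}(t)\|_F^2,\quad
  \sigma_H(b;\theta)=\sup\{|b^\tsp t|:t^\tsp\cI_H(\theta)t\leq1\},
\]
where $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. None of
the three depends on the choice of $Q$. The seminorm $\|t\|_{H,\theta}$ is the
supremum of $|u^\tsp\Sigma(t)u|/u^\tsp\Sigma(\theta)u$ over nonzero $u\in H$.
For $H\subseteq\cC$, $\cI_H(\theta)$ is the Fisher information in the contrasts
from $H$. Its Moore--Penrose inverse gives $\sigma_H^2=b^\tsp\cI_H^+b$ if $b$ is
in the range of $\cI_H$; otherwise $\sigma_H=\infty$.

We drop the subscript when $H=\cC$, write $S(\theta)$ for the restricted score,
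and assume $\cI(\theta)$ is invertible. The benchmark for inference on
$b^\tsp\theta$ is
\[
  T^\circ(b,\tau)=\frac{b^\tsp\theta^\circ-\tau}{\sigma(b;\theta)},\qquad
  \theta^\circ=\theta+\cI(\theta)^{-1}S(\theta),
\]
computed at the true $\theta$. At $\tau=b^\tsp\theta$ this is the efficient score
standardized by expected information. The benchmark for $c^\tsp\beta$ is
\[
  T^\circ_c(\tau)=\frac{w_\theta^\tsp Y-\tau}{\sigma_c(\theta)},
\]
where $w_\theta$ minimizes $w^\tsp\Sigma(\theta)w$ subject to $X^\tsp w=c$ and
$\sigma_c^2(\theta)$ is the minimum. This is generalized least squares with
known covariance matrix.

We use three facts from linear algebra. First, if $H$ has codimension $j$ in
$H'$, then $\Gamma_{H,\theta}(t)$ is a compression of
$\Gamma=\Gamma_{H',\theta}(t)$, so
\begin{equation}\label{eq:delete}
  \|\Gamma\|_F^2-2j\|\Gamma\|^2\leq\|\Gamma_{H,\theta}(t)\|_F^2\leq\|\Gamma\|_F^2.
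\end{equation}
Second, if $\Sigma(\theta)\preceq\Sigma(\theta')\preceq\rho\Sigma(\theta)$ on
$H$, then $\Gamma_{H,\theta'}(t)=R^\tsp\Gamma_{H,\theta}(t)R$ for a matrix $R$
with singular values in $[\rho^{-1/2},1]$, so
\begin{equation}\label{eq:change}
  \sigma_H(b;\theta)\leq\sigma_H(b;\theta')\leq\rho\,\sigma_H(b;\theta).
\end{equation}
Third, suppose $0<\sigma_H(b;\theta)<\infty$, and put $t_b=\cI_H(\theta)^+b$ and
$A=\Gamma_{H,\theta}(t_b)$. Let $H^-\subset H$ result from deleting an
eigenvector of $A$ whose eigenvalue has the largest modulus. This lowers
$\|A\|_F^2$ by $\|A\|^2$. Using a multiple of $t_b$ in the supremum that defines
$\sigma_{H^-}$ gives
\begin{equation}\label{eq:top}
  \|A\|^2/\|A\|_F^2\leq1-\sigma_H^2(b;\theta)/\sigma_{H^-}^2(b;\theta).
\end{equation}

The construction depends on a tolerance $\eps\in(0,1/4]$, a point
$\theta^0\in\Theta_+$ and a number $\kappa\geq1$. Any choice gives exact
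coverage. Efficiency will be proved on
\[
  \Theta_\kappa=\{\theta:\kappa^{-1}\Sigma(\theta^0)\preceq\Sigma(\theta)
  \preceq\Sigma(\theta^0)\}.
\]
Set
\[
  \eta=\eps^4,\quad L=1+\lceil\log_2(2\kappa)\rceil,\quad
  m=\lceil L\eps^{-9}\rceil,\quad k=(L+1)mr^2+1.
\]
Since $\kappa$ enters only through its logarithm, $\Theta_\kappa$ can be very
large. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $r$, and
$C$ may change from line to line.

The first assumption concerns a subspace $\cB\subseteq\R{r}$ of linear
combinations of interest.

\begin{assmp}\label{a:var}
For every $b\in\cB$ and every subspace $H$ of codimension at most $k$ in $\cC$,
$\sigma_H(b;\theta)\leq(1+\eta)\sigma(b;\theta)$.
\end{assmp}

In words, no $k$ linear combinations of the data are indispensable for estimating
$b^\tsp\theta$. The assumption does not require the nuisance parameters to be
consistently estimable, and it puts no bound on how close $\cI(\theta)$ is to
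being singular.

For a fixed effect $c^\tsp\beta$, $c\neq0$, we also choose a number $M\geq1$ and
a subspace $\cW\subseteq\R{n}$, of dimension $d$, that contains a solution of
$X^\tsp w=c$.

\begin{assmp}\label{a:fix}
(a) Some $w\in\cW$ with $X^\tsp w=c$ has
$w^\tsp\Sigma(\theta)w\leq(1+\eps)\sigma_c^2(\theta)$. (b) For every subspace $H$
of codimension at most $k+rd$ in $\cC$, and every $t\in\R{r}$,
$\|t\|_{\cW,\theta}\leq M\|t\|_{H,\theta}$.
\end{assmp}

Part (a) can always be arranged, by Proposition \ref{prop:fix}. Part (b) says
that any change in $\theta$ affecting the variance of a candidate estimator is
visible in many error contrasts. It plays the role of a large number of
denominator degrees of freedom.

\subsection{Variances and covariances}

Let $\Phi$ be the standard normal distribution function. Our first main result is
the following.

\begin{thm}\label{thm:var}
In every model \eqref{eq:model} there are statistics $U(b,\tau)$, for
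$b\in\R{r}\setminus\{0\}$ and $\tau\in\R{}$, that depend only on the error
contrasts and $V$ and have the following properties.
\begin{enumerate}
\item[(i)] $U(b,\tau)$ is uniform on $(0,1)$ for every $\beta$ and every
$\theta\in\Theta_+$ with $b^\tsp\theta=\tau$.
\item[(ii)] If $\theta\in\Theta_\kappa$ satisfies Assumption \ref{a:var}, then,
outside an event of probability at most $C\eps^{1/3}$,
\[
  \sup_{b\in\cB\setminus\{0\}}\ \sup_{\tau\in\R{}}
  \big|U(b,\tau)-\Phi\{T^\circ(b,\tau)\}\big|\leq C\eps^{1/3}.
\]
\end{enumerate}
\end{thm}

The supremum over $\tau$ controls the entire confidence region, so distant values
are excluded. The supremum over $b$ gives ratios such as heritabilities and
intraclass correlations. Indeed, for linearly independent $b_1$ and $b_2$,
$U(b_1-\tau b_2,0)$ is a pivot for $b_1^\tsp\theta/b_2^\tsp\theta=\tau$.

The proof rests on three lemmas. The first turns bounded statistics with mean
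zero into a pivot. Let $\xi$ denote a standard normal variable.

\begin{lem}\label{lem:pivot}
Let $\delta>0$, and let $T$, $\omega$ and $\Psi_h$ be functions of $Y$, where
$\Psi_h$ is linear in the bounded continuous function $h$ and vanishes for
constant $h$. Suppose that, for all data and all such $h$ with values in $[0,1]$,
\[
  -\delta\leq\omega\leq1+\delta,\qquad
  \big|\Psi_h-\omega\{h(T)-\E h(\xi)\}\big|\leq\delta.
\]
Then there is a statistic $U$ that is uniform under every distribution for which
all the $\Psi_h$ have mean zero. It satisfies $|U-\Phi(T)|\leq C\delta^{1/2}$
whenever $\omega\geq1-\delta$ and $C\delta^{1/2}<V<1-C\delta^{1/2}$.
\end{lem}

\begin{proof}
Let $J=\lfloor(3\delta)^{-1/2}\rfloor$. If $J<2$, take $U=V$. Otherwise let
$F_0=0$ and $F_J=1$, and for $0<j<J$ let $F_j(x)$ be $j+1/2-J\Phi(x)$ truncated
to $[0,1]$. Then $\E F_j(\xi)=j/J$, so $h_j=F_j-F_{j-1}$ takes values in $[0,1]$
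and $\E h_j(\xi)=1/J$. Put
\[
  p_j=1/J+(1-1/J)\Psi_{h_j},\qquad j=1,\dots,J.
\]
These sum to one. Since $\Psi_{h_j}\geq-1/J-2\delta$, we have
$p_j\geq J^{-2}-2\delta>0$. Let $F$ be the distribution function with density
$Jp_j$ on $((j-1)/J,j/J]$, and set $U=F^{-1}(V)$. The unconditional density of
$U$ on that interval is $J\E p_j$, which is one if $\E\Psi_{h_j}=0$.

If $\omega\geq1-\delta$, then $F(j/J)=j/J+(1-1/J)\Psi_{F_j}$ is within
$1/J+2\delta\leq2/J$ of $F_j(T)$. Now $F_j(T)=0$ for $j\leq J\Phi(T)-1/2$, and
$F_j(T)=1$ for $j\geq J\Phi(T)+1/2$. Thus $2/J<V<1-2/J$ implies
$|U-\Phi(T)|\leq3/(2J)$.
\end{proof}

The second lemma is the structural fact that takes the place of replication.

\begin{lem}\label{lem:round}
Suppose $\Sigma(\theta^*)\succ0$ on $H$. There are $s\leq r$ vectors
$v_1,\dots,v_s\in H$, vectors $t_1,\dots,t_s\in\R{r}$, and a subspace $H'$ of
codimension at most $r^2$ in $H$, such that
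\begin{enumerate}
\item[(a)] $v_i^\tsp\Sigma(\theta^*)v_i=1$, and the $v_i$ are $K$-orthogonal to
each other and to $H'$;
\item[(b)] $\Sigma(t)=\sum_{i=1}^s\{v_i^\tsp\Sigma(t)v_i\}\Sigma(t_i)$ on $H'$,
for every $t\in\R{r}$;
\item[(c)] $\|t_i\|_{H',\theta^*}\leq2^r$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda(v)=(v^\tsp K_1v,\dots,v^\tsp K_rv)^\tsp$, and call $v$ normalized if
$v^\tsp\Sigma(\theta^*)v=1$. Given $v_1,\dots,v_{i-1}$, let $H_i$ consist of the
vectors in $H$ that are $K$-orthogonal to them. Choose a normalized $v_i\in H_i$
that maximizes the Euclidean distance $d_i$ from $\lambda(v_i)$ to the span of
$\lambda(v_1),\dots,\lambda(v_{i-1})$. If $H_i=\{0\}$ or the maximum is zero,
stop and set $s=i-1$ and $H'=H_i$. The chosen $\lambda(v_i)$ are linearly
independent, so $s\leq r$, and (a) holds.

For a normalized $u\in H'$, the stopping rule gives
$\lambda(u)=\sum_ic_i\lambda(v_i)$ for some $c_i$. Let $e_1,\dots,e_s$ be the
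Gram--Schmidt orthonormalization of the $\lambda(v_i)$. Then
$e_i^\tsp\lambda(v_l)$ is zero for $l<i$ and $d_i$ for $l=i$. By maximality,
$|e_i^\tsp\lambda(v)|\leq d_i$ for every normalized $v\in H_i$, in particular for
$v=u$ and for $v=v_l$ with $l>i$. Hence $|c_i|\leq1+\sum_{l>i}|c_l|$, and so
$|c_i|\leq2^{s-i}$. Choose $t_i$ with $\lambda(v_l)^\tsp t_i$ equal to one for
$l=i$ and zero otherwise. Then $u^\tsp\Sigma(t_i)u=c_i$, which gives (c), and
$u^\tsp\Sigma(t)u=\sum_ic_i\lambda(v_i)^\tsp t$, which gives (b).
\end{proof}

We call one application of Lemma \ref{lem:round} a round. A batch consists of $m$
rounds with the same $\theta^*$, each started from the subspace left by the
previous one. Properties (b) and (c) of each round hold on the subspace left by
the whole batch. All selections are from nonempty semialgebraic sets and are
taken to be Borel measurable.

The third lemma supplies the guess and the pair $(\Omega,\Delta)$ of Example 1.

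\begin{lem}\label{lem:reserve}
Let $\cW\subseteq\R{n}$ be a subspace of dimension $d\geq0$. From the error
contrasts one can construct a $\sigma$-field $\cF$, an event $\cS\in\cF$ and, on
$\cS$, the following objects: an $\cF$-measurable $\theta^*\in\R{r}$; an
$\cF$-measurable subspace $H$, of codimension less than $k+rd$ in $\cC$, on which
$\Sigma(\theta^*)\succ0$; and statistics $\Omega\in\R{}$ and $\Delta\in\R{r}$. On
$\cS$, for every $\beta$ and every $\theta\in\Theta_+$:
\begin{enumerate}
\item[(i)] given $\cF$, $(u^\tsp Y:u\in H+\cW)$ has the distribution it would
have if $H$ were fixed, and is independent of $(\Omega,\Delta)$;
\item[(ii)] $\|\E(\Delta\mid\cF)-\E(\Omega\mid\cF)(\theta-\theta^*)\|_{H,\theta^*}=0$;
\item[(iii)] $-C\eps\leq\Omega\leq1+C\eps$ and
$\|\Delta\|_{H,\theta^*}\leq C\eps$, for all data.
\end{enumerate}
Moreover, if $\theta\in\Theta_\kappa$, there is an event $\cE\in\cF$,
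$\cE\subseteq\cS$, with $\pr(\cE\cap\{\Omega\geq1-\eps\})\geq1-C\eps$ and on
which
\begin{equation}\label{eq:pilot}
  \Sigma(\theta)\preceq\Sigma(\theta^*)\preceq(1+5\eta)\Sigma(\theta)
  \quad\text{on }H.
\end{equation}
\end{lem}

\begin{proof}
By John's theorem, every seminorm on $\R{r}$ is within a factor $r^{1/2}$ of a
Euclidean seminorm. With Doob's inequality this gives, for any seminorm and
independent centered vectors $x_l$,
\begin{equation}\label{eq:doob}
  \E\max_{j}\Big\|\sum_{l\leq j}x_l\Big\|^2\leq4r\sum_l\E\|x_l\|^2.
\end{equation}

\emph{The preliminary estimator.} Let $H^0$ consist of the vectors in $\cC$ that
are $K$-orthogonal to $\cW$. For $l=1,\dots,L$, run a batch on $H^{l-1}$ with
$\theta^{l-1}$ in the role of $\theta^*$, and call the remaining subspace $H^l$.
Set
\[
  \hat\theta^l=\frac1m\sum(v_i^\tsp Y)^2t_i,\qquad
  \theta^l=\hat\theta^l+\eta\theta^{l-1},
\]
where the sum is over all vectors in the batch. Abandon the construction if
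$\Sigma(\theta^l)$ is not positive definite on $H^l$. Let $\cS$ be the event that
this never happens, let $\cF$ be generated by the contrasts $v_i^\tsp Y$ used,
and put $\theta^*=\theta^L$.

The vectors of batch $l$ and the subspace $H^l$ are determined by earlier
batches, and those vectors are $K$-orthogonal to each other and to $H^l+\cW$. It
follows by induction that, given the first $l$ batches,
$(u^\tsp Y:u\in H^l+\cW)$ has the distribution it would have for fixed $H^l$.

Suppose $\theta\in\Theta_\kappa$ and $\Sigma(\theta)\preceq\Sigma(\theta^{l-1})$
on $H^{l-1}$, as is true for $l=1$. Given the earlier batches, the
$(v_i^\tsp Y)^2$ in batch $l$ are independent with variances at most two, and
$\Sigma(\hat\theta^l)$ is unbiased for $\Sigma(\theta)$ on $H^l$ by Lemma
\ref{lem:round}(b). By Lemma \ref{lem:round}(c) and \eqref{eq:doob},
$\|\hat\theta^l-\theta\|_{H^l,\theta^{l-1}}\leq\eta$ except with conditional
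probability at most $C/(m\eta^2)\leq C\eps/L$. When this inequality holds,
\[
  \Sigma(\theta)\preceq\Sigma(\theta^l)\preceq
  \Sigma(\theta)+2\eta\Sigma(\theta^{l-1})\quad\text{on }H^l.
\]
Let $\cE$ be the event that it holds for all $l$. Then $\pr(\cE)\geq1-C\eps$.
Since $(1-2\eta)^{-1}+(2\eta)^L\kappa\leq1+5\eta$, iterating the last display
gives \eqref{eq:pilot} on all of $H^L$.

\emph{The pair $(\Omega,\Delta)$.} On $\cS$, run one more batch on $H^L$ with
$\theta^*$, and let $H$ be the remaining subspace. It is $\cF$-measurable, and
its codimension in $\cC$ is at most $rd+(L+1)mr^2$. We will define
$(\Omega,\Delta)$ as a function of $\cF$-measurable quantities and the contrasts
of this batch, so (i) holds. All expectations below are conditional on $\cF$.

Let $f(y)=y/(1+y^2)$ and $\mu=\E f'(\xi)=\E\{\xi f(\xi)\}>0$. Consider round $l$
of the batch, with contrasts $y_i=v_i^\tsp Y$ of variance $\rho_i$,
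$i=1,\dots,s$. Define
\[
  \omega_l=\mu^{-s}\prod_{i=1}^sf'(y_i),\qquad
  D_l=\mu^{-s}\sum_{i=1}^s\Big[\{y_if(y_i)-f'(y_i)\}\prod_{j\neq i}f'(y_j)\Big]t_i.
\]
Both $|\omega_l|$ and $\|D_l\|_{H,\theta^*}$ are at most $C$. The $y_i$ are
independent and $\E\{y_if(y_i)\}=\rho_i\E f'(y_i)$, so
$\E D_l=\E\omega_l\sum_i(\rho_i-1)t_i$. Because
$\rho_i-1=v_i^\tsp\Sigma(\theta-\theta^*)v_i$, Lemma \ref{lem:round}(b) gives
\begin{equation}\label{eq:crude}
  \|\E D_l-(\E\omega_l)(\theta-\theta^*)\|_{H,\theta^*}=0.
\end{equation}
Let $\nu$ be the first $j\leq m$ at which
\[
  \Big|\sum_{l\leq j}(\omega_l-1)\Big|>\eps m\quad\text{or}\quad
  \Big\|\sum_{l\leq j}D_l\Big\|_{H,\theta^*}>\eps m,
\]
with $\nu=m$ if there is none. Set $\Omega=m^{-1}\sum_{l\leq\nu}\omega_l$ and
$\Delta=m^{-1}\sum_{l\leq\nu}D_l$. The event $\{\nu\geq l\}$ is independent of
round $l$, so \eqref{eq:crude} implies (ii). The overshoot at $\nu$ is at most
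$C$, and $1/m\leq\eps$, which gives (iii).

On $\cE$ we have $1-5\eta\leq\rho_i\leq1$. Hence $|\E\omega_l-1|\leq C\eta$ and
$\|\E D_l\|_{H,\theta^*}\leq C\eta$. By \eqref{eq:doob} and Markov's inequality,
a threshold is crossed with conditional probability at most
$C(\eta^2+1/m)/\eps^2\leq C\eps$. If none is crossed, then $\Omega\geq1-\eps$.
\end{proof}

For a bounded continuous $h$, let
\[
  G_h(x)=e^{x^2/2}\int_x^\infty\{h(y)-\E h(\xi)\}e^{-y^2/2}\,\dd y.
\]
This function is linear in $h$ and continuously differentiable. It satisfies
\begin{equation}\label{eq:stein}
  xG_h(x)-G_h'(x)=h(x)-\E h(\xi),
\end{equation}
and if $0\leq h\leq1$, then $|G_h|\leq(\pi/2)^{1/2}$ and $|G_h'|\leq2$
\citep[Lemma 2.4]{CGS11}. We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:var}]
\emph{Construction.} Apply Lemma \ref{lem:reserve} with $\cW=\{0\}$. On $\cS$,
let $Q$ be the basis matrix that defines $\Gamma=\Gamma_{H,\theta^*}$, and let
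$Z=Q^\tsp Y$. Given $\cF$, $Z\sim\rN\{0,\Gamma(\theta)\}$; also
$\Gamma(\theta^*)=I$. If $\sigma_*=\sigma_H(b;\theta^*)$ is finite, put
\[
  A_b=\tfrac12\Gamma\{\cI_H(\theta^*)^+b\},\qquad A=A_b/\sigma_*,\qquad
  T=(Z^\tsp A_bZ-\tau)/\sigma_*.
\]
Then $\tr\{A_b\Gamma(t)\}=b^\tsp t$ for all $t$, and $2\tr(A^2)=1$. Thus
$Z^\tsp A_bZ$ is the quadratic unbiased estimator of \citet{Rao71}, computed on
$H$ at $\theta^*$.

Call $b$ usable if $\cS$ occurs, $\sigma_*<\infty$ and $\|A\|\leq4\eps^2$. This
event belongs to $\cF$. If $b$ is not usable, set $T=\omega=\Psi_h=0$. Otherwise,
fix a smooth $\zeta:\R{}\to[0,1]$ that is one on $[-1,1]$ and zero outside
$(-2,2)$, and define
\[
  R=2\|AZ\|^2,\quad \chi=\zeta\{(R-1)/\eps\},\quad g=G_h(T)\chi,\quad
  \omega=\Omega\chi,
\]
\[
  \Psi_h=\Omega\,(Tg-Z^\tsp A\nabla g)-Z^\tsp A\Gamma(\Delta)\nabla g,
\]
where the gradient is with respect to $Z$.

We check the hypotheses of Lemma \ref{lem:pivot}. Both $g$ and $\nabla g$ vanish
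unless $|R-1|\leq2\eps$. In that case $\|AZ\|\leq1$ and $\|A^2Z\|\leq4\eps^2$.
For $0\leq h\leq1$,
\[
  \nabla g=2G_h'(T)\chi AZ+4\eps^{-1}G_h(T)\zeta'\{(R-1)/\eps\}A^2Z,
\]
and the last term has norm $O(\eps)$. Therefore $\|\nabla g\|\leq C$ and
\[
  Z^\tsp A\nabla g=R\chi G_h'(T)+O(\eps)=\chi G_h'(T)+O(\eps).
\]
By Lemma \ref{lem:reserve}(iii) and \eqref{eq:stein},
$\Psi_h=\omega\{h(T)-\E h(\xi)\}+O(\eps)$ for all data. So Lemma \ref{lem:pivot}
applies with a $\delta=C\eps\geq\eps$ that does not depend on $(b,\tau)$. Let
$U(b,\tau)$ be the statistic it provides.

\emph{Exactness.} Suppose $b^\tsp\theta=\tau$ and $b$ is usable, and condition on
$\cF$. Then $T=Z^\tsp AZ-\tr\{A\Gamma(\theta)\}$. Gaussian integration by parts,
applied to the coordinates of $gAZ$, gives
\[
  \E(Tg)=\E\{Z^\tsp A\Gamma(\theta)\nabla g\}.
\]
By Lemma \ref{lem:reserve}(i)--(ii), $(\Omega,\Delta)$ is independent of $Z$ and
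$\Gamma(\E\Delta)=(\E\Omega)\{\Gamma(\theta)-I\}$. Hence
\[
  \E\Psi_h=(\E\Omega)\,\E\{Tg-Z^\tsp A\Gamma(\theta)\nabla g\}=0.
\]
Since $\Psi_h$ is bounded, its unconditional mean is also zero. This proves (i).

\emph{The cutoffs are inactive.} Assume the conditions of (ii), and write
$\sigma=\sigma(b;\theta)$. On $\cE$, Assumption \ref{a:var} together with
\eqref{eq:delete}, \eqref{eq:change} and \eqref{eq:pilot} shows that
\begin{equation}\label{eq:sigma}
  \sigma\leq\sigma_{H'}(b;\theta^*)\leq(1+5\eta)(1+\eta)\sigma
\end{equation}
for $b\in\cB$, both for $H'=H$ and for any $H'$ of codimension one in $H$. By
\eqref{eq:top}, $\|A\|^2\leq12\eta\|A\|_F^2$. Thus every nonzero $b\in\cB$ is
usable on $\cE$.

Choose a basis $A_{(1)},A_{(2)},\dots$ of $\{A_b:b\in\cB\}$ that is orthonormal
for the inner product $2\tr(AA')$. On $\cE$ each $A_{(i)}$ has spectral norm at
most $4\eps^2$, and $(1-5\eta)I\preceq\Gamma(\theta)\preceq I$. Given $\cF$, the
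variable $2Z^\tsp A_{(i)}A_{(j)}Z$ therefore has mean $1\{i=j\}+O(\eta)$ and
variance at most $8\|A_{(i)}A_{(j)}\|_F^2=O(\eps^4)$. It follows that
$\sup_{b\in\cB\setminus\{0\}}|R-1|$ has conditional mean $O(\eps^2)$. So, outside
an event of probability $C\eps$, $\chi=1$ and $\omega\geq1-\eps$ for all nonzero
$b\in\cB$. By Lemma \ref{lem:pivot}, outside an event of probability
$C\eps^{1/2}$,
\begin{equation}\label{eq:UT}
  \sup_{b\in\cB\setminus\{0\}}\sup_\tau|U(b,\tau)-\Phi(T)|\leq C\eps^{1/2}.
\end{equation}

\emph{Comparison with the efficient score.} For $b\in\cB$ let
$N_b=1_{\cE}(Z^\tsp A_bZ-b^\tsp\theta)$. On $\cE$, the conditional variance of
$Z^\tsp A_bZ$ is at most $2\tr(A_b^2)=\sigma_*^2$, so
$\E N_b^2\leq(1+C\eta)\sigma^2$ by \eqref{eq:sigma}. Hold $\cE$ and $N_b$ fixed
as functions of the error contrasts. For any other $\theta'\in\Theta_+$,
conditional unbiasedness gives
\[
  \E_{\theta'}N_b=\pr_{\theta'}(\cE)\,b^\tsp(\theta'-\theta).
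\]
We may differentiate under the integral at $\theta'=\theta$, because $N_b$ is
square integrable and the gradient of the Gaussian likelihood ratio is locally
dominated by a square integrable function. This yields
$\E\{N_bS(\theta)\}=\pr(\cE)b$. Consequently,
\[
  \E\{N_b-b^\tsp\cI(\theta)^{-1}S(\theta)\}^2
  \leq(1+C\eta)\sigma^2-2\pr(\cE)\sigma^2+\sigma^2\leq C\eps\sigma^2.
\]
The expression in braces is linear in $b$. Sum the inequality over a basis of
$\cB$ that is orthonormal with respect to $\cI(\theta)^{-1}$, and apply Markov's
inequality. Outside an event of probability $C\eps^{1/3}$ we get
\[
  |Z^\tsp A_bZ-b^\tsp\theta^\circ|\leq\eps^{1/3}\sigma(b;\theta)
  \quad\text{for all }b\in\cB.
\]
Since $\sup_x|\Phi(\rho x)-\Phi(x)|\leq C|\rho-1|$ for $1/2\leq\rho\leq2$, this
and \eqref{eq:sigma} give $|\Phi(T)-\Phi(T^\circ)|\leq C\eps^{1/3}$ for all
nonzero $b\in\cB$ and all $\tau$. With \eqref{eq:UT}, this proves (ii).
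\end{proof}

\subsection{Fixed effects}

Deleting a few contrasts is harmless for a variance, but it can remove all the
information about a fixed effect. The subspace $\cW$ protects the candidate
estimators from this.

\begin{thm}\label{thm:fix}
In every model \eqref{eq:model}, and for every $c\neq0$, there are statistics
$U_c(\tau)$, $\tau\in\R{}$, with the following properties.
\begin{enumerate}
\item[(i)] $U_c(\tau)$ is uniform on $(0,1)$ for every $\theta\in\Theta_+$ and
every $\beta$ with $c^\tsp\beta=\tau$.
\item[(ii)] If $\theta\in\Theta_\kappa$ satisfies Assumption \ref{a:fix}, then,
outside an event of probability at most $C(M\eps)^{1/3}$,
\[
  \sup_{\tau\in\R{}}\big|U_c(\tau)-\Phi\{T_c^\circ(\tau)\}\big|
  \leq C(M\eps)^{1/3}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $M\eps\leq1/4$, since otherwise $U_c=V$ will do. Apply Lemma
\ref{lem:reserve} with the given $\cW$. Set $T=\omega=\Psi_h=0$ unless $\cS$
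occurs, $\Sigma(\theta^*)\succ0$ on $\cW$, and
\begin{equation}\label{eq:check}
  \|t\|_{\cW,\theta^*}\leq2M\|t\|_{H,\theta^*}\quad\text{for all }t.
\end{equation}
In that case let $w$ minimize $w^\tsp\Sigma(\theta^*)w$ over $w\in\cW$ with
$X^\tsp w=c$, let $\sigma_*^2$ be the minimum, and define
\[
  T=\frac{w^\tsp Y-\tau}{\sigma_*},\quad \omega=\Omega,\quad
  \Psi_h=\Omega\{TG_h(T)-G_h'(T)\}-\frac{w^\tsp\Sigma(\Delta)w}{\sigma_*^2}G_h'(T).
\]
By \eqref{eq:stein}, \eqref{eq:check} and Lemma \ref{lem:reserve}(iii), Lemma
\ref{lem:pivot} applies with $\delta=CM\eps\geq\eps$. It defines $U_c(\tau)$.

Suppose $c^\tsp\beta=\tau$ and condition on $\cF$. Then $T\sim\rN(0,\rho)$ with
$\rho=w^\tsp\Sigma(\theta)w/\sigma_*^2$, independently of $(\Omega,\Delta)$. Lemma
\ref{lem:reserve}(ii) and \eqref{eq:check} give
$w^\tsp\Sigma(\E\Delta)w/\sigma_*^2=(\rho-1)\E\Omega$. Hence
$\E\Psi_h=(\E\Omega)\,\E\{TG_h(T)-\rho G_h'(T)\}=0$, which proves (i).

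Now assume the conditions of (ii). On $\cE$, \eqref{eq:pilot} and Assumption
\ref{a:fix}(b) give $\|\theta^*-\theta\|_{\cW,\theta}\leq5M\eta\leq\eps/10$. Thus
$\Sigma(\theta^*)\succ0$ on $\cW$, and \eqref{eq:check} holds because
$(1+5\eta)/(1-\eps/10)\leq2$. By Lemma \ref{lem:pivot},
$\sup_\tau|U_c(\tau)-\Phi(T)|\leq C(M\eps)^{1/2}$ outside an event of probability
$C(M\eps)^{1/2}$.

By Assumption \ref{a:fix}(a), on $\cE$ both $\sigma_*^2$ and
$w^\tsp\Sigma(\theta)w$ equal $\{1+O(\eps)\}\sigma_c^2(\theta)$. Let $\bar w$ be
the non-random vector defined as $w$ is, but with $\theta$ in place of
$\theta^*$. By Pythagoras' theorem, $(\bar w-w_\theta)^\tsp Y$ is centered with
variance at most $\eps\sigma_c^2(\theta)$. Likewise, on $\cE$ and given $\cF$,
$(w-\bar w)^\tsp Y$ is centered with variance
\[
  w^\tsp\Sigma(\theta)w-\bar w^\tsp\Sigma(\theta)\bar w\leq C\eps\sigma_c^2(\theta).
\]
So $|w^\tsp Y-w_\theta^\tsp Y|\leq\eps^{1/3}\sigma_c(\theta)$ outside an event of
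probability $C\eps^{1/3}$. Part (ii) follows as at the end of the previous proof.
\end{proof}

\section{Exact inference in mixed models}\label{sec:mixed}

\subsection{Linear mixed models}

For $\cJ\subseteq\{1,\dots,r\}$, let $a_\cJ(\theta)$ be the supremum of
$\|\Gamma_{\cC,\theta}(t)\|/\|\Gamma_{\cC,\theta}(t)\|_F$ over nonzero $t$
supported on $\cJ$. Write $a(\theta)$ when $\cJ=\{1,\dots,r\}$. The condition of
\citet{SEb} is that $a(\theta)$ tends to zero, and \citet{EB26} bound this
quantity for independent clusters and for crossed random effects.

\begin{prop}\label{prop:var}
Let $q=\sum_{j\notin\cJ}\operatorname{rank}(K_j)$. If
$2(k+q)a_\cJ(\theta)^2\leq\eta$, then Assumption \ref{a:var} holds with $\cB$ the
space of vectors supported on $\cJ$.
\end{prop}

\begin{proof}
Let $H$ have codimension at most $k$ in $\cC$, and let $H_1$ be its intersection
with the null spaces of the $K_j$, $j\notin\cJ$. Given $t$, let $t_\cJ$ be $t$
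with the coordinates outside $\cJ$ set to zero. Then $\Sigma(t)=\Sigma(t_\cJ)$ on
$H_1$, and $b^\tsp t=b^\tsp t_\cJ$ for $b\in\cB$. By \eqref{eq:delete}, for
nonzero $b\in\cB$,
\[
  t^\tsp\cI_Ht\geq t_\cJ^\tsp\cI_{H_1}t_\cJ\geq(1-\eta)t_\cJ^\tsp\cI t_\cJ
  \geq(1-\eta)(b^\tsp t)^2/\sigma^2(b;\theta).
\]
It remains to note that $(1-\eta)^{-1/2}\leq1+\eta$.
\end{proof}

\begin{corol}\label{cor:main}
Consider a sequence of models with $r$ fixed, and sets
$\Theta_n\subseteq\Theta_{\kappa_n}$ such that
\[
  \log(2\kappa_n)\sup_{\theta\in\Theta_n}a(\theta)\to0.
\]
For any $b_n\neq0$ there are confidence regions for $b_n^\tsp\theta$ that satisfy
\eqref{eq:exact} for every $n$ and have the following property. For every small
$\delta>0$, with probability tending to one uniformly on $\Theta_n$, the region
lies between the two intervals centered at $b_n^\tsp\theta^\circ$ with
half-lengths $\{\Phi^{-1}(1-\alpha/2)\pm\delta\}\sigma(b_n;\theta)$.
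\end{corol}

\begin{proof}
Let $\bar a$ be the supremum and take $\eps=\min\{1/4,(\bar aL)^{1/7}\}$, which
tends to zero. For large $n$,
$2k\bar a^2\leq CL^2\bar a^2\eps^{-9}=C\eps^5\leq\eta$. Apply Proposition
\ref{prop:var} and Theorem \ref{thm:var} to the region \eqref{eq:region}.
\end{proof}

The next result does the same service for Assumption \ref{a:fix}.

\begin{prop}\label{prop:fix}
(a) There is a $\cW$ with $d\leq(C\kappa/\eps)^r$ that satisfies Assumption
\ref{a:fix}(a) at every $\theta\in\Theta_\kappa$. If all $K_j\succeq0$, then
$d\leq\{C\eps^{-1}\log(2\kappa/\eps)\}^r$ suffices for
$\Theta_\kappa\cap[0,\infty)^r$.

(b) Assumption \ref{a:fix}(b) holds if, for each $t\neq0$, the matrix
$\Gamma_{\R{n},\theta}(t)$ has more than $p+k+rd$ eigenvalues that have the same
sign and modulus at least $\|t\|_{\R{n},\theta}/M$.
\end{prop}

\begin{proof}
If $\|\theta'-\theta\|_{\R{n},\theta}\leq\eps/4$, then
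\[
  w_{\theta'}^\tsp\Sigma(\theta)w_{\theta'}
  \leq\frac{1+\eps/4}{1-\eps/4}\,\sigma_c^2(\theta)\leq(1+\eps)\sigma_c^2(\theta).
\]
So we may let $\cW$ be spanned by the $w_{\theta'}$, with $\theta'$ in any set
that contains such a point for each $\theta$. The set $\Theta_\kappa$ lies in the
unit ball of $\|\cdot\|_{\R{n},\theta^0}$, and an $\eps/(4\kappa)$-net of it in
that norm gives the first bound. For the second, rescale each $K_j$ so that the
largest eigenvalue of $\Sigma(\theta^0)^{-1}K_j$ is one. Then
$0\leq\theta_j\leq1$. Round each $\theta_j$ up to a geometric grid with ratio
$1+\eps/8$ that starts at one and ends at its first point below
$\eps/(8r\kappa)$. This gives
$0\preceq\Sigma(\theta')-\Sigma(\theta)\preceq(\eps/4)\Sigma(\theta)$.

For (b), $H$ has codimension at most $p+k+rd$ in $\R{n}$, so it contains a nonzero
vector in the span of the corresponding eigenvectors, mapped back by $Q$. Hence
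$\|t\|_{H,\theta}\geq\|t\|_{\R{n},\theta}/M\geq\|t\|_{\cW,\theta}/M$.
\end{proof}

\begin{exmcont}
Let $\theta_1,\theta_2\in[0,B]$ and $\theta_3\in[1/B,B]$ for a fixed $B$, and take
$\theta^0=(B,B,B)$. Write $\Gamma(t)=\Gamma_{\R{n},\theta}(t)$. By
\eqref{eq:delete}, a bound $\tilde a$ on $\|\Gamma(t)\|/\|\Gamma(t)\|_F$ carries
over to $\cC$, up to a factor $2^{1/2}$, whenever $4p\tilde a^2\leq1$. In each
case below, $\eps$ tends to zero sufficiently slowly and the conclusions are
uniform in $\theta$.

\emph{Sparse, unbalanced tables.} Suppose each level occurs a bounded number of
times. Suppose also that, for each factor, the number of pairs of observations
sharing a level of that factor but not of the other is at least a fixed multiple
of $n$. The off-diagonal entries of $\Sigma(t)$ for those pairs are $t_1$ and
$t_2$, and the diagonal entries are $t_1+t_2+t_3$. Thus $\|\Sigma(t)\|_F^2$ is of
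order $n\|t\|^2$, while $\|\Sigma(t)\|$ is of order $\|t\|$, and $\kappa$ is
bounded. It follows that $\|\Gamma(t)\|_F^2\geq c_0n\|\Gamma(t)\|^2$ for some
$c_0>0$. In particular, at least $c_0n/4$ eigenvalues of one sign have modulus at
least $(c_0/2)^{1/2}\|\Gamma(t)\|$. If $p=o(n)$, both theorems give exact and
efficient regions.

\emph{Complete tables.} Suppose the factors have $n_1\geq n_2\geq2$ levels, there
is one observation per cell, and $p$ is fixed. Now $\kappa$ is of order $n_1$.
The eigenvalues of $\Gamma(t)$ are
\[
  \gamma_1=\frac{t_3+n_2t_1}{\theta_3+n_2\theta_1},\qquad
  \gamma_2=\frac{t_3+n_1t_2}{\theta_3+n_1\theta_2},\qquad
  \gamma_3=\frac{t_3}{\theta_3},
\]
with multiplicities $n_1-1$, $n_2-1$ and $(n_1-1)(n_2-1)$, and one more eigenvalue
$\gamma_0$ with $|\gamma_0|\leq|\gamma_1|+|\gamma_2|+|\gamma_3|$. So Corollary
\ref{cor:main} applies if $(\log n_1)^2/n_2\to0$. If $(\log n_1)^3/n_2\to0$, then
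Proposition \ref{prop:fix} applies with $M=3$, for any covariates.

Finally, suppose $n_1\to\infty$ with $n_2$ fixed, so that $\theta_2$ cannot in
general be estimated consistently. When $t_2=0$ we have
$|\gamma_0|\leq|\gamma_1|$ and $|\gamma_2|\leq|\gamma_3|$. Hence $a_\cJ^2$ is of
order at most $1/n_1$ for $\cJ=\{1,3\}$, and $q=n_2$. Proposition \ref{prop:var}
then gives exact and efficient regions for $\theta_1$, $\theta_3$ and
$\theta_1/\theta_3$.
\end{exmcont}

\subsection{Optimality}

For a fixed effect, the one-sided test based on $T_c^\circ$ is uniformly most
powerful even when $\theta$ is known, so Theorem \ref{thm:fix} cannot be improved
to first order. For a variance, one might hope to gain power from knowing that
the nuisance variances are non-negative. Exact tests cannot do so.

\begin{prop}\label{prop:opt}
Consider a sequence of models with $r$ fixed and $\eps_n\to0$. Suppose
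$\theta_n\in\Theta_{\kappa_n}$ satisfies Assumption \ref{a:var} with
$0\neq b_n\in\cB_n$, and let $\tau_n=b_n^\tsp\theta_n-x\sigma(b_n;\theta_n)$ for
a fixed $x>0$. Let $\phi_n$ be any test, based on the error contrasts and $V$,
whose rejection probability is $\alpha$ on a nonempty relatively open subset of
$\{\theta\in\Theta_+:b_n^\tsp\theta=\tau_n\}$. Then
\[
  \limsup_{n\to\infty}\E_{\theta_n}\phi_n\leq\Phi\{x-\Phi^{-1}(1-\alpha)\},
\]
and the test that rejects when $U(b_n,\tau_n)>1-\alpha$ attains the bound.
\end{prop}

\begin{proof}
Let $t_n=\cI(\theta_n)^{-1}b_n/\sigma(b_n;\theta_n)$, and let $\gamma_i$ be the
eigenvalues of $\Gamma_{\cC,\theta_n}(t_n)$. Then $\sum_i\gamma_i^2=2$, and
$\max_i|\gamma_i|\to0$ by \eqref{eq:top} and Assumption \ref{a:var}. The rejection
probability is real analytic on the convex set where $\Sigma(\theta)\succ0$ on
$\cC$. It therefore equals $\alpha$ on the whole intersection of that set with
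the null hyperplane. For large $n$ this includes $\theta_n-xt_n$.

Under $\theta_n$, the log-likelihood ratio of $\theta_n-xt_n$ to $\theta_n$ is
\[
  -\frac12\sum_i\Big\{\log(1-x\gamma_i)+\frac{x\gamma_i\xi_i^2}{1-x\gamma_i}\Big\},
\]
with independent standard normal $\xi_i$. By Lyapunov's theorem it converges in
distribution to $\rN(-x^2/2,x^2)$. The bound follows from the Neyman--Pearson
lemma and Le Cam's third lemma. Finally,
$T^\circ(b_n,\tau_n)=x+\frac12\sum_i\gamma_i(\xi_i^2-1)$ converges to $\rN(x,1)$,
so the bound is attained by Theorem \ref{thm:var}(ii).
\end{proof}

\subsection{A logistic mixed model}

The preceding results depend on the Gaussian likelihood in an essential way.
Suppose $W_1,\dots,W_n$ are independent standard normal and that, given these,
$Y_{i1},\dots,Y_{ir_i}$, $i=1,\dots,n$, are independent Bernoulli variables with
success probabilities
\[
  \pi_i=\{1+\exp(-\psi-\lambda W_i)\}^{-1}.
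\]

\begin{thm}\label{thm:logit}
Let $\lambda_0>0$, and let $n$ and the $r_i$ be arbitrary. If a possibly
randomized test has rejection probability $\alpha$ at $(\psi,\lambda_0)$ for all
$\psi$ in some open interval, then it has rejection probability $\alpha$ at every
$(\psi,\lambda)$.
\end{thm}

A region for $\lambda$ with exact coverage thus covers every positive value with
probability $1-\alpha$, whatever the truth. In this model one must settle for
conservative coverage, or for asymptotic coverage of the kind studied by
\citet{EB22}.

We use a theorem of \citet{Mai03}; see also \citet{Mal89}. It says that if a
formal power series $f=\sum_jf_jx^j$ satisfies $P(x,f,f',\dots,f^{(l)})=0$ for a
nonzero polynomial $P$, then $|f_j|\leq c_1c_2^j(j!)^{c_3}$ for some constants
$c_1$, $c_2$ and $c_3$.

\begin{proof}[Proof of Theorem \ref{thm:logit}]
Let $s=\max_ir_i$ and $m_j=\E\pi_1^j$. The probability of each outcome is a
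polynomial in $m_1,\dots,m_s$. Hence the rejection probability is
$\alpha+P(m_1,\dots,m_s)$ for a polynomial $P$ whose coefficients do not depend on
the parameters. We show that $P=0$.

Fix $\lambda=\lambda_0$. Each $m_j$ is the convolution of a bounded function with
a normal density, and so is analytic in $\psi$. Therefore $P(m_1,\dots,m_s)=0$
for all $\psi$. Differentiation gives $m_{j+1}=m_j-j^{-1}\partial_\psi m_j$. Put
$x=e^\psi$ and $\Lambda=e^{\lambda_0W_1}$, so that $\partial_\psi=x\,\dd/\dd x$ and
\[
  m_1=f(x)=\E\{x\Lambda/(1+x\Lambda)\}.
\]
Then $m_j$ is a nonzero multiple of $x^{j-1}f^{(j-1)}$ plus terms involving lower
derivatives. This substitution is triangular, so if $P\neq0$, then $f$ satisfies
a nontrivial algebraic differential equation on $(0,\infty)$.

The $j$th derivative of $x\Lambda/(1+x\Lambda)$ is bounded by $j!\Lambda^j$ for
$x\geq0$. Thus $f$ is infinitely differentiable on $[0,\infty)$, and its Taylor
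series at zero satisfies the same equation formally. For $j\geq1$ its coefficients
are $(-1)^{j-1}\E\Lambda^j=(-1)^{j-1}\exp(j^2\lambda_0^2/2)$. These grow faster
than Maillet's theorem allows.
\end{proof}

\subsection{Practical considerations}

The auxiliary variable can be computed from the data.

\begin{prop}
Suppose the space $H^0$ in the proof of Lemma \ref{lem:reserve} has dimension
greater than $r^2$. Then Theorems \ref{thm:var} and \ref{thm:fix} hold with pivots
that are functions of $Y$ alone, provided $k$ is increased by $2r$ in Assumptions
\ref{a:var} and \ref{a:fix}.
\end{prop}

\begin{proof}
Choose successively $r+1$ nonzero, mutually $K$-orthogonal vectors $v_i\in H^0$.
With $\lambda(\cdot)$ as in the proof of Lemma \ref{lem:round}, there is a
nontrivial relation $\sum_ic_i\lambda(v_i)=0$. Its coefficients take both signs
because $\lambda(v_i)^\tsp\theta^0>0$. The vectors
$u_\pm=\sum_{\pm c_i>0}|c_i|^{1/2}v_i$ are $K$-orthogonal and have
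$\lambda(u_+)=\lambda(u_-)$. Hence the angle of $(u_+^\tsp Y,u_-^\tsp Y)$ is
uniform for all parameter values. Let $V$ be that angle divided by $2\pi$, and
replace $H^0$ by its subspace $K$-orthogonal to $u_+$ and $u_-$. Then $V$ is
independent of everything else used in the construction.
\end{proof}

The angle is still noise, so this removes randomization only formally. More to
the point, the benchmarks $T^\circ$ and $T_c^\circ$ do not involve $V$, and so it
moves the confidence limits by a vanishing fraction of a standard error.

The region \eqref{eq:region} need not be an interval. It may be intersected with
the range of the parameter, such as $[0,\infty)$, without changing its coverage.
When the design is too small for the chosen $\eps$, the construction returns $V$
and the region is exact but uninformative. We have not optimized the exponents
and have not run simulations. At ordinary sample sizes we expect the intervals of
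\citet{SEb} to be preferable.

\section{Final remarks}\label{sec:final}

In Gaussian linear mixed models, imbalance, crossed effects and nuisance
parameters at the boundary do not force a choice between exact coverage and
first-order efficiency. The reason is that the covariance matrix is linear in
finitely many parameters, so that a few contrasts, independent of the rest,
suffice to remove it from Stein's identity. Theorem \ref{thm:logit} shows that a
closely related non-linear model admits no informative exact inference at all on
positive scale parameters.

Several questions remain. First, we do not know whether the logarithmic factor in
Corollary \ref{cor:main} is needed. It comes only from the preliminary estimator.
Second, the correlation between two random effects is not a ratio of linear
functions of $\theta$ and is not covered. Third, it would be useful to know
whether Assumption \ref{a:fix}(b) can be replaced by divergence of the
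Satterthwaite degrees of freedom. Finally, a practical version would start from
an accurate approximate test and apply the smallest correction that makes it
exact. The size of that correction in moderate samples is unknown.

\end{document}
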